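# Heat conduction in a disordered lattice of short range oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonic chain, or a bar of any fixed cross-section, with interactions of finite range and independent random masses. The two ends are clamped and coupled to Langevin heat baths. When the dispersion relation is linear at the origin, we prove that the mean stationary current through $N$ layers has exact order $N^{-3/2}$. The mass distribution may be any non-degenerate law with compact support in $(0,\infty)$, so mixtures of two isotopes are included. This scaling law was known for the nearest neighbour chain with a smooth mass density. When the dispersion relation vanishes to order $\nu\ge2$ and the disorder is below a threshold independent of $N$, we find the order $N^{-\nu-1/2}$. The main tool is a frequency dependent version of the localized square root of a finite range force matrix. It reduces the low frequency problem exactly to a random recursion in the plane.

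## 1. Introduction

The system studied here is a harmonic lattice with random masses. Its sites are pairs $x=(n,\alpha)$, where $n=n_x\in\{1,\dots,N\}$ labels a layer and $\alpha$ is a vertex of a fixed finite connected graph $\mathcal V$ with $W\ge1$ vertices. The Hamiltonian is
$$
H=\sum_x\frac{p_x^2}{2M_x}+\sum_{s=1}^m\frac{\kappa_s}{2}\sum_{n,\alpha}(q_{n+s,\alpha}-q_{n,\alpha})^2+\frac12\sum_n\sum_{\{\alpha,\alpha'\}\text{ edge}}(q_{n,\alpha}-q_{n,\alpha'})^2. \tag{1.1}
$$
The ends are clamped, meaning that $q_{n,\alpha}=0$ for $n\notin[1,N]$. For $W=1$ this is a chain with interactions of range $m$.

The potential energy equals $\frac12\langle q,A_Nq\rangle$, where $A_N$ is the compression to $N$ layers of an operator $A$ on $\mathbb Z\times\mathcal V$. This operator is the sum of the graph Laplacian of $\mathcal V$ and of the convolution in $n$ with symbol
$$
a(\theta)=2\sum_{s=1}^m\kappa_s(1-\cos s\theta).
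$$
The $\kappa_s$ may have either sign. We require $\kappa_m\ne0$ and $a(\theta)>0$ for $0<\theta<2\pi$. Then $a$ vanishes at $0$ to some even order $2\nu$. The usual acoustic case is $\nu=1$, and it occurs whenever all $\kappa_s\geq0$.

The masses are independent and identically distributed in a compact subset of $(0,\infty)$. We normalize their mean to one and put
$$
\xi_x=M_x-1,\qquad \sigma^2=\mathbb E\xi_x^2,\qquad \xi_0=\operatorname{ess\,sup}|\xi_x|.
$$
Our standing hypothesis is the following.

**(H)** $\sigma^2>0$. If $\nu\ge2$, then in addition $\xi_0\le\xi_*$, where $\xi_*>0$ is a constant depending only on the $\kappa_s$ and on $\mathcal V$.

Let $L$ and $R$ be the sets of sites in the first and in the last $m$ layers. Each has $D=mW$ elements. They are coupled to baths at temperatures $T_L>T_R$:
$$
M_x\ddot q_x=-(A_Nq)_x-\gamma_x\dot q_x+\sqrt{2\gamma_xT_x}\,\dot{\mathcal W}_x. \tag{1.2}
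$$
Here the $\mathcal W_x$ are independent Brownian motions, and $\gamma_x=0$ outside $L\cup R$. On $L\cup R$ the $\gamma_x$ lie in a fixed compact subset of $(0,\infty)$ and may depend on the masses. A normal mode vanishing on $L$ vanishes everywhere, so (1.2) has a unique stationary state. We denote by $J_N$ the heat current in that state. It is a function of the masses.

For $m=W=1$ this is the model of Casher and Lebowitz [5]. Matsuda and Ishii [14] found that a mode of small frequency $\omega$ has localization length of order $\omega^{-2}$. This suggests that only frequencies $\omega\lesssim N^{-1/2}$ conduct, and it led to the conjecture $\mathbb EJ_N\asymp N^{-3/2}$. Ajanki and Huveneers [1] proved the conjecture for masses with a compactly supported density that is $C^1$ on its support. The exponent depends on the boundary conditions and on the baths [6]. For the Rubin–Greer baths [16], Verheggen [18] obtained $N^{-1/2}$.

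These proofs use $2\times2$ transfer matrices. For $mW>1$ the transfer matrices have size $2mW$, and the conducting mode is coupled to evanescent ones. Localization on strips is known at each fixed frequency, even for singular distributions [8, 10], but those results do not control the limit $\omega\to0$ on which the current depends. Heat transport beyond nearest neighbours has been studied by scaling arguments for pinned banded models [3] and in a mean-field limit [12]. We know of no rigorous determination of the order of $J_N$ for (1.1) when $mW>1$.

Our main result (Theorem 3.4) is that, under (H) and for all large $N$,
$$
c\,\frac{T_L-T_R}{N^{\nu+1/2}}\;\le\;\mathbb EJ_N\;\le\;C\,\frac{T_L-T_R}{N^{\nu+1/2}} \tag{1.3}
$$
with constants $0<c<C$. Typical samples have the same order. Thus the $N^{-3/2}$ law holds for every range, every cross-section and every mass distribution of the above kind, and non-acoustic lattices have different exponents. We do not treat free ends, strong disorder when $\nu\geq2$, or the dependence of the constants on $W$.

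The starting point is an idea of Grava, Kriecherbauer, Mazzuca and McLaughlin [9]. They used the Fejér–Riesz lemma to write a finite range force matrix as $T^\intercal T$ with $T$ of finite range, so that the variables $r=Tq$ replace the spacings of a nearest neighbour chain. We apply this factorization to $A-\omega^2$, after dividing out the two zeros of its symbol on the unit circle. On the half-line this gives
$$
A_+-\omega^2=B^\intercal\mathcal JB,
$$
where $B$ is triangular and of finite range, and $\mathcal J$ is of nearest neighbour type. The evanescent modes and the boundary layer are both contained in $B$.

Several other ingredients have precedents. The second order expansion in Lemma 2.3 follows the method of Pastur and Figotin [15]. Evanescent channels were eliminated in a different scaling regime by Sadel and Virág [17]. Using the independence of two distant regions to exclude double resonances is standard in the theory of localization, see [4].

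The paper proceeds as follows. In Section 2 we carry out the reduction and estimate boundary values of approximate eigenfunctions. In Section 3 we prove a localization bound with the sharp prefactor and deduce (1.3). The factorization and the frequencies bounded away from zero are treated in the appendices.

## 2. The disordered lattice at low frequency

We write
$$
E=\omega^2,\qquad k=E^{1/(2\nu)},\qquad \Delta=k^{2\nu+1}.
$$
One may think of $k$ as the wave number, of $k^{-2}$ as the localization length, and of $\Delta$ as the level spacing in a box of that length. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $E$ or on the number of layers. The Euclidean norm is $\|u\|$, its restriction to an interval $I$ of layers is $\|u\|_I$, and its restrictions to $L$ and $R$ are $|u|_L$ and $|u|_R$.

**Proposition 2.1.**

a) *One has $a(\theta)=|\tau(e^{i\theta})|^2$ with $\tau(z)=(1-z)^\nu\tau_0(z)$, where $\tau_0$ is a real polynomial without zeros in $|z|\le1$.*

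b) *There are $E_0,\eta_0>0$ such that for $0<E\le E_0$ the equation $a(\vartheta)=E$ has a unique solution $\vartheta\in(0,\pi)$, with $\vartheta\asymp k$, and*
$$
a(\theta)-E=(2\cos\vartheta-2\cos\theta)\,|b(e^{i\theta})|^2,\qquad a(\theta)+\lambda-E=|b_\lambda(e^{i\theta})|^2 .
$$
*Here $\lambda$ runs over the non-zero eigenvalues of the Laplacian of $\mathcal V$. The polynomials $b,b_\lambda$ have real bounded coefficients, with $|b(0)|\asymp|b_\lambda(0)|\asymp1$ and $|b(e^{i\vartheta})|\asymp k^{\nu-1}$. Put $\eta=\eta_0$ if $\nu=1$ and $\eta=\eta_0k$ if $\nu\ge2$. The Taylor coefficients $\beta_s$ of $1/b$ satisfy*
$$
\sum_{s\ge0}|\beta_s|e^{2\eta s}\lesssim k^{1-\nu}, \tag{2.1}
$$
*and the same sum for $1/b_\lambda$ is $O(1)$.*

The proof is in Appendix A. For example, when $m=2$ one has $|b(e^{i\theta})|^2=\kappa_1+2\kappa_2(\cos\theta+\cos\vartheta)$.

### 2.1. Reduction to a recursion in the plane

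Let $E\le E_0$ and let $A_+$ be the compression of $A$ to the layers $n\ge1$. We define three operators using the eigenspaces of the Laplacian of $\mathcal V$. On functions that are constant in each layer, put
$$
(Bu)_n=\sum_sb_su_{n-s},\qquad(\mathcal Ju)_n=2\cos\vartheta\,u_n-u_{n+1}-u_{n-1},\qquad(\mathcal Ru)_n=-\sum_{n'<n}\frac{\sin\vartheta(n-n')}{\sin\vartheta}u_{n'},
$$
where $b_s$ are the coefficients of $b$ and $u_n=0$ for $n\le0$. On the eigenspace of $\lambda\ne0$, define $B$ with $b_\lambda$ in place of $b$, and let $\mathcal J=\mathcal R=1$. Then $\mathcal{JR}=1$. Since $B$ is lower triangular,
$$
A_+-E=B^\intercal\mathcal JB \tag{2.2}
$$
holds with no boundary correction. Set
$$
G=B^{-1}\mathcal R(B^\intercal)^{-1},\qquad \chi=|b(e^{i\vartheta})|\,B^{-1}(e^{i\vartheta n}),\qquad w=W|b(e^{i\vartheta})|^2\sin\vartheta\asymp k^{2\nu-1}.
$$
Inserting the Taylor series of $1/b$ and $1/b_\lambda$ and using (2.1), we obtain
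$$
|G(x,y)|\lesssim k^{1-2\nu}\min\{1,e^{2\eta(n_x-n_y)}\},\qquad G-G^\intercal=-w^{-1}\operatorname{Im}(\chi\otimes\bar\chi), \tag{2.3}
$$
and, for $x=(n,\alpha)$,
$$
\chi(x)=e^{i(\vartheta n+\vartheta_0)}+O(e^{-\eta n}),\qquad wG(x,x)=\bar g_\alpha+O(e^{-\eta n}). \tag{2.4}
$$
The real numbers $\vartheta_0$ and $\bar g_\alpha=O(1)$ do not depend on $n$. On the first $m$ layers, $B^{-1}$ and $\mathcal R$ are bounded triangular matrices. Hence
$$
|\operatorname{Im}\chi|_L\lesssim k^\nu,\qquad |GF|_L\lesssim k^{1-\nu}\sup_ze^{-\eta n_z}|F(z)|. \tag{2.5}
$$

We now switch on the disorder one site at a time. List the sites layer by layer as $y_1,y_2,\dots$. Let $V_j$ be multiplication by $E\xi$ on $\{y_1,\dots,y_j\}$ and by zero elsewhere. Let $\mathcal F_j$ be generated by the masses at these sites. The small parameter is
$$
\varepsilon=k+k\xi_0/\eta .
$$
It can be made as small as we wish by decreasing $E_0$ and, if $\nu\ge2$, also $\xi_*$. For $\nu\ge2$ we take $\xi_*\le1/2$, and the constants multiplying $\varepsilon$ below are independent of the mass distribution.

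By (2.3), for any diagonal $V$ with $|V|\le E\xi_0$, the operator $GV$ has norm $O(\varepsilon)$ with respect to $\sup_xe^{-\eta n_x}|u(x)|$. The operator $G^\intercal V$ has norm $O(\varepsilon)$ with respect to $\sup_xe^{\eta n_x}|u(x)|$. Thus Neumann series define
$$
G_j=(1-GV_j)^{-1}G,\qquad\chi_j=(1-G^\intercal V_j)^{-1}\chi,
$$
and they give
$$
|G_j(x,y)|\lesssim k^{1-2\nu}e^{\eta(n_x-n_y)},\qquad wG_j(y,y)=wG(y,y)+O(\varepsilon), \tag{2.6}
$$
$$
|\chi_j(x)-\chi(x)|\lesssim\varepsilon\, e^{\eta(n_{y_j}-n_x)}. \tag{2.7}
$$
For (2.7), note that $V_j\chi$ is supported in the layers $n\le n_{y_j}$.

For $\zeta\in\mathbb C\setminus\{0\}$ define
$$
u_j=(1-GV_j)^{-1}\operatorname{Im}(\zeta\chi),\qquad\zeta_j=\zeta-w^{-1}\sum_x\bar\chi(x)(V_ju_j)(x).
$$
The map $Q_j:\zeta\mapsto\zeta_j$ is real linear. Fix a number $n$ of layers, use the index $*$ for $j=nW$, and put $\mathcal Q=\max_{j\le nW}\|Q_j\|$. We write $\psi$ for the function $u_*$ obtained from $\zeta=1$.

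**Lemma 2.2.** *Let $c_j=\chi_{j-1}(y_j)$, $g_j=wG_{j-1}(y_j,y_j)$ and $\theta_j=\arg(\zeta_{j-1}c_j)$. These are $\mathcal F_{j-1}$-measurable. Put $\tilde k=E/w\asymp k$.*

a) *One has $\det Q_j=1$ and*
$$
\zeta_j=\zeta_{j-1}\big(1-t_je^{-i\theta_j}\sin\theta_j\big),\qquad t_j=\frac{|c_j|^2\,\tilde k\,\xi_{y_j}}{1-\tilde k\,\xi_{y_j}g_j}. \tag{2.8}
$$

b) *For $j\le nW$, one has $u_*(y_j)=\operatorname{Im}(\zeta_{j-1}\chi(y_j))+O(\varepsilon|\zeta_{j-1}|)$.*

c) *For $x,y$ in the first $n$ layers, $|G_*(x,y)|\lesssim k^{1-2\nu}\mathcal Q^4$.*

*Proof.* By the second relation in (2.3), $u_j=\operatorname{Im}(\zeta_j\chi)+G^\intercal V_ju_j$. Therefore
$$
u_j=\operatorname{Im}(\zeta_j\chi_j). \tag{2.9}
$$
Write $y=y_j$ and $v=E\xi_y$. The resolvent identity gives $u_j-u_{j-1}=vu_j(y)G_{j-1}\delta_y$, so that
$$
u_j(y)=\frac{u_{j-1}(y)}{1-vG_{j-1}(y,y)},\qquad V_ju_j-V_{j-1}u_{j-1}=vu_j(y)(1-V_{j-1}G)^{-1}\delta_y .
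$$
Pair the last identity with $\bar\chi$ and use (2.9) for $j-1$. The result is
$$
\zeta_j=\zeta_{j-1}-\frac{\tilde k\xi_y}{1-\tilde k\xi_yg_j}\,\bar c_j\operatorname{Im}(\zeta_{j-1}c_j).
$$
This is a shear of the plane, and it is the same as (2.8).

For b), we have $u_*=u_{j-1}+G_{j-1}(V_*-V_{j-1})u_*$. The difference $V_*-V_{j-1}$ is supported in the layers from $n_{y_j}$ on. There $|u_{j-1}|\lesssim|\zeta_{j-1}|$ by (2.7) and (2.9). The Neumann series now gives
$$
|u_*(x)-u_{j-1}(x)|\lesssim\varepsilon|\zeta_{j-1}|e^{\eta(n_x-n_{y_j})}.
$$
Take $x=y_j$ and use (2.7) and (2.9) again.

For c), part b) gives $|u_*|\lesssim\mathcal Q|\zeta|$ on the first $n$ layers. Since $\|Q_*^{-1}\|=\|Q_*\|$, it follows from (2.9) that $|\chi_*|\lesssim\mathcal Q^2$ there. Moreover
$$
G_*-G_*^\intercal=(1-G^\intercal V_*)^{-1}(G-G^\intercal)(1-V_*G)^{-1}=-w^{-1}\operatorname{Im}(\chi_*\otimes\bar\chi_*).
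$$
Use (2.6) if $n_x\le n_y$, and this identity together with (2.6) otherwise. ∎

### 2.2. Growth of the amplitude

**Lemma 2.3.**

a) *For every real $p$ and $i\le j$,*
$$
\mathbb E\Big(\max_{i\le l\le j}|\zeta_l|^p\,\Big|\,\mathcal F_i\Big)\le C_pe^{C_pk^2(j-i)}|\zeta_i|^p .
$$
*In particular $\mathbb E\mathcal Q^p\le C_pe^{C_pk^2n}$. Also $\mathcal Q\le e^{C\varepsilon\eta n}$ for all masses.*

b) *For $\zeta=1$, one has $\mathbb E|\zeta_j|^{-1}\lesssim e^{-ck^2j}$.*

c) *For $\zeta=1$ and an interval of layers $I\subset[k^{-3/2},n]$ of length $|I|\ge k^{-3/2}$, one has $\|\psi\|_I^2\gtrsim|I|\min_{n_{y_j}\in I}|\zeta_j|^2$.*

*Proof.* From (2.8), with $\xi=\xi_{y_j}$,
$$
|\zeta_j/\zeta_{j-1}|^2=1-t_j\sin2\theta_j+t_j^2\sin^2\theta_j,\qquad t_j=|c_j|^2\big(\tilde k\xi+\tilde k^2\xi^2g_j+O(k^3|\xi|^3)\big). \tag{2.10}
$$
Thus $|t_j|\lesssim k\xi_0\le\varepsilon\eta$, which gives the deterministic bound on $\mathcal Q$. Also $\mathbb E(t_j|\mathcal F_{j-1})=O(k^2)$, so $e^{-C_pk^2j}|\zeta_j|^p$ is a supermartingale for every real $p$. The maximal inequality for the exponent $2p$ proves a).

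For b), consider a site $y_j=(n',\alpha)$ with $n'\ge k^{-3/2}$. The errors in (2.4) are then $O(k)$. Expanding (2.10) gives
$$
|\zeta_{j-1}/\zeta_j|=1+\tfrac12t_j\sin2\theta_j-\tfrac12t_j^2\sin^2\theta_j+\tfrac38t_j^2\sin^22\theta_j+O(|t_j|^3).
$$
Together with (2.6) and (2.7), this yields
$$
\mathbb E\big(|\zeta_j|^{-1}\big|\mathcal F_{j-1}\big)=|\zeta_{j-1}|^{-1}\Big[1+\sigma^2\tilde k^2\Big(-\tfrac1{16}+h_\alpha(\arg\zeta_{j-1}+\vartheta n'+\vartheta_0)+O(\varepsilon)\Big)\Big], \tag{2.11}
$$
where
$$
h_\alpha(\theta)=\tfrac12\bar g_\alpha\sin2\theta+\tfrac14\cos2\theta-\tfrac3{16}\cos4\theta .
$$

We sum (2.11) over a block of $\lceil K_0/k\rceil$ layers that begins after the site $y_i$. Within the block, $|\zeta_j/\zeta_i|$ lies between two positive constants depending on $K_0$. Splitting the increments into martingale and drift parts gives
$$
\mathbb E\big(|\zeta_j-\zeta_i|^2\big|\mathcal F_i\big)\le C(K_0)\,k\,|\zeta_i|^2 .
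$$
So we may replace $\zeta_{j-1}$ by $\zeta_i$ in the term of order $\tilde k^2$, with a relative error $o(1)$ as $E\to0$. After this replacement the sum of the $h_\alpha$ over the block is a combination of geometric sums. It is $O(1/k)$, uniformly in $K_0$.

Choose $K_0$ large, and then $\varepsilon$ and $E_0$ small. The term $-\frac1{16}$ dominates, and each block multiplies $\mathbb E|\zeta_j|^{-1}$ by at most $1-ck$. By a), the first $k^{-3/2}$ layers and an incomplete last block cost a bounded factor. This proves b).

For c), put $\Theta_{n'}=\arg\zeta_{(n'-1)W}+\vartheta n'+\vartheta_0$. For the sites $y_j$ of a layer $n'\in I$, Lemma 2.2 gives
$$
\psi(y_j)=|\zeta_{j-1}|\big(\sin\Theta_{n'}+O(\varepsilon)\big),\qquad \Theta_{n'+1}-\Theta_{n'}=\vartheta+O\big(k\xi_0(|\sin\Theta_{n'}|+\varepsilon)^2\big).
$$
Fix a small $\delta_0>0$ so that the increment lies in $[\vartheta/2,3\vartheta/2]$ whenever $|\sin\Theta_{n'}|\le2\delta_0$. The angle leaves this set within $O(1/k)$ layers. Since all increments are $O(k)$, it then satisfies $|\sin\Theta_{n'}|\ge\delta_0$ for at least $c/k$ layers. So this inequality holds on a fixed fraction of $I$, and c) follows for $\varepsilon\ll\delta_0$. ∎

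### 2.3. Boundary values of approximate eigenfunctions

Let $u$ be a real function on the first $n$ layers, extended by zero, and let $f=(A_+-E-V_*)u$. By (2.2),
$$
u=\zeta\operatorname{Im}\chi+G(V_*u+f).
$$
The real number $\zeta$ is determined by the mean of $Bu$ over the first layer, so $|\zeta|\lesssim k^{-\nu}|u|_L$. Consequently
$$
u=\zeta\psi+G_*f. \tag{2.12}
$$
By (2.6) and (2.12),
$$
e^{-\eta n_z}|u(z)|\lesssim|\zeta|+k^{1-2\nu}\sum_ye^{-\eta n_y}|f(y)|.
$$
Inserting this into (2.5) gives
$$
|u|_L\lesssim k^\nu|\zeta|+k^{1-\nu}\sum_ye^{-\eta n_y}|f(y)|. \tag{2.13}
$$

**Definition 2.4.** For $u$ on the first $n$ layers, let $f_0$ be the restriction of $(A_n-EM)u$ to the first $n-m$ layers. For $h>0$ put
$$
\Lambda_n(E,h)=\sup_{u\neq0}\frac{|u|_L^2}{\|u\|^2+h^{-2}\|f_0\|^2}.
$$
For $h=0$, take the supremum of $|u|_L^2/\|u\|^2$ over the $u$ with $f_0=0$.

This is a form of the Christoffel function. It depends only on the masses in the first $n$ layers.

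**Proposition 2.5.** *Fix $E_1>0$. For $0<E\le E_1$, $n\ge\max(k^{-2},2m)$ and $\delta\ge0$,*
$$
\mathbb E\Lambda_n(E,\delta\Delta)\lesssim k^{2\nu+2}\big(e^{-ck^2n}+\delta^2e^{Ck^2n}\big).
$$

*Proof.* The range $E_0\le E\le E_1$ is treated in Appendix B. Let $E\le E_0$ and $t=k^2n\ge1$, and note that $\eta n\gtrsim t/k$.

Write $f=f_0+f_\partial$. The part $f_\partial$ is supported within $m$ layers of $n$, and $\|f_\partial\|\lesssim\|u\|$. By Lemma 2.2 c) and (2.6),
$$
\|G_*f_0\|_{[1,n]}\lesssim t\mathcal Q^4\|f_0\|/\Delta,\qquad\|G_*f_\partial\|_{[1,n/2]}\lesssim\|u\|.
$$
Put $X=k^{-1}/\|\psi\|_{[1,n/2]}$. Then (2.12) gives $|\zeta|\lesssim kX(\|u\|+t\mathcal Q^4\|f_0\|/\Delta)$, and (2.13) becomes
$$
|u|_L\lesssim k^{\nu+1}\Big[(X+e^{-t})\|u\|+(1+tX\mathcal Q^4)\|f_0\|/\Delta\Big]. \tag{2.14}
$$

Consider the recursion started at $\zeta=1$. Let $X_0$ be the maximum of $|\zeta_j|^{-1}$ over the layers $[k^{-2}/4,k^{-2}/2]$, and let $X_1$ be the maximum over $[n/2-k^{-2}/4,\,n/2]$. By Lemma 2.3, $X\lesssim\min(X_0,X_1)$, all moments of $X_0$ are bounded, and $\mathbb EX_1\lesssim e^{-ct}$. Hence
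$$
\mathbb EX^2\lesssim\mathbb E\big(X_1^{1/2}X_0^{3/2}\big)\lesssim e^{-ct/2},\qquad\mathbb E\big(X^2\mathcal Q^8\big)\lesssim e^{Ct}.
$$
The claim follows from (2.14). ∎

The next statement is an estimate in the opposite direction for the whole lattice.

**Proposition 2.6.** *Fix $C_1>1$. In this statement let $k=N^{-1/2}$ and $\Delta=k^{2\nu+1}$. Let $Z(E)$ be the smallest constant such that*
$$
\|u\|\le Z(E)\Big(k^{-\nu-1}\min(|u|_L,|u|_R)+\|(A_N-EM)u\|/\Delta\Big) \tag{2.15}
$$
*for all $u$. For large $N$, one has $\mathbb EZ(E)^2\lesssim1$ uniformly in $k^{2\nu}/2\le E\le2C_1k^{2\nu}$.*

*Proof.* Apply (2.12) with $n=N$. Apply also its mirror image at the right end, whose ingredients we denote by $\zeta',\psi',\mathcal Q'$. Put
$$
\hat{\mathcal Q}=\max(\mathcal Q,\mathcal Q'),\qquad\mathcal E=\hat{\mathcal Q}^4\|(A_N-EM)u\|/\Delta+e^{-\eta N/4}\|u\|.
$$
Lemma 2.2 c) and (2.6) give
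$$
\|u-\zeta\psi\|_{[1,2N/3]}+\|u-\zeta'\psi'\|_{[N/3,N]}\lesssim\mathcal E.
$$
By Lemma 2.2 b), the norms of $\psi$ and $\psi'$ on $[1,N]$ are $O(\sqrt N\hat{\mathcal Q})$. By Lemma 2.3 c) and $\det Q_j=1$, their norms on the middle third are at least $c\sqrt N/\hat{\mathcal Q}$. Comparing the two representations on the middle third bounds $\zeta'$ in terms of $\zeta$ and $\mathcal E$, and yields
$$
\|u\|\lesssim\hat{\mathcal Q}^2\big(\sqrt N\hat{\mathcal Q}|\zeta|+\mathcal E\big).
$$
Since $\hat{\mathcal Q}\le e^{C\varepsilon\eta N}$ and $\eta N\gtrsim\sqrt N$, the term containing $\|u\|$ on the right can be absorbed. Now use $|\zeta|\lesssim k^{-\nu}|u|_L$, and repeat with the two ends exchanged. We obtain $Z(E)\lesssim\hat{\mathcal Q}^6$, and Lemma 2.3 a) completes the proof. ∎

## 3. Decay of the heat current

Let $\Gamma=\operatorname{diag}(\gamma_x)$. Solving (1.2) by Fourier transform gives the standard formula [5, 7]
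$$
J_N=\frac{T_L-T_R}{2\pi}\int_0^\infty\mathcal T(\omega)\,d\omega,\qquad\mathcal T(\omega)=4\omega^2\sum_{x\in L,\,y\in R}\gamma_x\gamma_y\big|(A_N-\omega^2M-i\omega\Gamma)^{-1}(y,x)\big|^2. \tag{3.1}
$$
From now on $T_L-T_R=1$ and $N$ is large.

Let $A_N\varphi_i=E_iM\varphi_i$ with $\langle\varphi_i,M\varphi_l\rangle=\delta_{il}$, and write $\omega_i=\sqrt{E_i}$. The spectral measure of a site $x$ is $\mu_x=\sum_i\varphi_i(x)^2\delta_{E_i}$. Thus $\mu_x(\Omega)$ is the maximum of $u(x)^2$ over the $u$ in the spectral subspace of $\Omega$ with $\langle u,Mu\rangle=1$.

Let $K(\omega)$ be the real symmetric matrix $\omega\Gamma^{1/2}(A_N-\omega^2M)^{-1}\Gamma^{1/2}$, restricted to $L\cup R$. Its entries are
$$
K_{xy}(\omega)=\frac{\sqrt{\gamma_x\gamma_y}}2\sum_i\varphi_i(x)\varphi_i(y)\Big(\frac1{\omega_i-\omega}-\frac1{\omega_i+\omega}\Big). \tag{3.2}
$$
We shall use Loomis' inequality [13]: for real numbers $d_i,s_i$ and $t>0$,
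$$
\Big|\Big\{\omega:\Big|\sum_i\frac{d_i}{\omega-s_i}\Big|>t\Big\}\Big|\le\frac Ct\sum_i|d_i|. \tag{3.3}
$$

**Lemma 3.1.** *For all masses,*
$$
\frac{\|K_{RL}\|^2}{(1+\|K\|)^6}\lesssim\mathcal T\lesssim\min\big(1,\|K_{RL}\|^2\big),\qquad J_N\lesssim\sum_{x\in L,\,y\in R}\sum_i|\varphi_i(x)\varphi_i(y)|.
$$

*Proof.* Put $S=(1-iK)^{-1}$, so that $\|S\|\le1$. The resolvent identity shows that $\mathcal T$ is four times the squared Hilbert–Schmidt norm of the block $S_{RL}$. The block rows of $(1-iK)S=1$ give
$$
S_{RL}=i(1-iK_{RR})^{-1}K_{RL}S_{LL},\qquad S_{LL}^{-1}=1-iK_{LL}+K_{LR}(1-iK_{RR})^{-1}K_{RL}.
$$
Both bounds on $\mathcal T$ follow. The bound on $J_N$ follows from (3.2), (3.3) and the identity $\int\min(1,F^2)=\int_0^12t\,|\{|F|>t\}|\,dt$. ∎

**Lemma 3.2.** *Consider the clamped lattice with $n\ge N/3$ layers and arbitrary admissible masses.*

a) *For bounded $E$, the number of eigenvalues in $[0,E]$ lies between $ckn-C$ and $Ckn+C$.*

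b) *For $E\ge N^{-\nu}$ and a site $x$ in the first or last $m$ layers, $\mu_x([0,E])\lesssim k^{2\nu+1}$.*

*Proof.* The matrix $A_n$ differs from its periodic version by a matrix of rank at most $2D$. The eigenvalues of the periodic version are $a(2\pi j/n)+\lambda$. The masses are bounded above and below, so the min-max principle gives a).

In b) we may assume that $k$ is small and that $x\in L$. Let $u$ be a unit vector in the spectral subspace of $[0,E]$. Then $\langle u,A_nu\rangle\lesssim E$ and $\|A_nu\|\lesssim E$. The part of $u$ with zero mean in each layer has norm $O(\|A_nu\|)=O(k^{2\nu})$, which is small enough.

Let $u^0$ be the sequence of layer means, extended by zero. Let $T$ and $T_0$ be the lower triangular Toeplitz operators of $\tau$ and $\tau_0$. As in [9], introduce the generalized elongations $r=Tu^0$. Then $\|r\|^2\lesssim E$.

The sequence $T^\intercal r$ has norm $O(E)$ on $[1,n]$. It is bounded on the next $m$ layers and vanishes beyond them. The inverse of $T_0^\intercal$ has an exponentially decaying kernel, so
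$$
\|\nabla^\nu r\|_{[1,n/2]}\lesssim E+e^{-cn}\lesssim E,
$$
where $\nabla$ is the forward difference. The discrete Sobolev inequality on an interval of length $1/k\le\sqrt N$ gives
$$
\max_{j\le m}|r_j|\lesssim k^{1/2}\|r\|+k^{1/2-\nu}\|\nabla^\nu r\|_{[1,n/2]}\lesssim k^{\nu+1/2}.
$$
Since $T$ is triangular with non-zero diagonal, the same bound holds for $u^0$ on the first $m$ layers. ∎

Dyadic summation in b) gives, for $E\ge N^{-\nu}$,
$$
\int_{\lambda>E}\frac{d\mu_x}{\lambda}\lesssim1,\qquad\int_{\lambda>E}\frac{d\mu_x}{\lambda^2}\lesssim k^{1-2\nu}. \tag{3.4}
$$

We can now state the localization estimate. Its prefactor is the full boundary weight from Lemma 3.2 b), with no loss.

**Theorem 3.3.** *Assume (H). For $x\in L$, $y\in R$ and $E\ge N^{-\nu}$,*
$$
\mathbb E\sum_{E\le E_i\le2E}|\varphi_i(x)\varphi_i(y)|\lesssim k^{2\nu+1}e^{-ck^2N}.
$$

*Proof.* We may assume that $E$ is bounded, since the spectrum is. Put $s=k^2N$ and $I=[E,2E]$. For bounded $s$ the claim follows from the Cauchy–Schwarz inequality and Lemma 3.2 b). So let $s$ be large, and put $\delta=e^{-\varrho s}$ with a small constant $\varrho>0$.

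Consider the clamped lattice formed by the first $n=\lfloor N/2\rfloor$ layers. Let $\Sigma'$ be its spectrum and $\mu_x'$ its spectral measure. Define
$$
\Omega=\{\lambda\in I:\operatorname{dist}(\lambda,\Sigma')\ge\delta\Delta\}.
$$
The sum in the theorem is at most
$$
\mu_x(\Omega)^{1/2}\mu_y(I)^{1/2}+\mu_x(I)^{1/2}\mu_y(I\setminus\Omega)^{1/2}.
$$
By Lemma 3.2 b), it suffices to show that $\mu_x(\Omega)$ and $\mu_y(I\setminus\Omega)$ both have mean $O(k^{2\nu+1}e^{-cs})$.

*The set $\Omega$.* Divide $I$ into $O(k^{-1}\delta^{-2})$ equal cells of length between $\delta^2\Delta/2$ and $\delta^2\Delta$. Take a cell that meets $\Omega$. Its centre $E_c$ is at distance at least $\delta\Delta/2$ from $\Sigma'$.

Let $u$ be a unit vector in the spectral subspace of the cell. Then $f=(A_N-E_cM)u$ has norm $O(\delta^2\Delta)$. Solve $(A_n-E_cM)v=f$ on the first $n$ layers. Then $\|v\|\lesssim\delta$, and $u-v$ satisfies the homogeneous equation on the first $n-m$ layers. Expanding $v$ in the eigenvectors of the left half, we get
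$$
\mu_x(\text{cell})\lesssim\delta^4\Delta^2\int\frac{d\mu_x'(\lambda)}{(\lambda-E_c)^2}+\Lambda_n(E_c,0). \tag{3.5}
$$

We sum (3.5) over the cells meeting $\Omega$. For $\lambda\in\Sigma'$ one has $\sum_c(\lambda-E_c)^{-2}\lesssim\delta^{-3}\Delta^{-2}$. So the part $\lambda\le4E$ of the integral contributes $O(\delta k^{2\nu+1})$. By (3.4), the part $\lambda>4E$ contributes $O(\delta^2k^{2\nu+2})$. The last term in (3.5) may be summed over all cells. By Proposition 2.5, that sum has mean $O(k^{2\nu+1}\delta^{-2}e^{-cs})$. For small $\varrho$ these bounds are of the required form.

*The set $I\setminus\Omega$.* By Lemma 3.2 a), this set is covered by $O(kN)$ intervals $[E'-\delta\Delta,E'+\delta\Delta]$ with $E'\in\Sigma'\cap[E/2,3E]$. The $\mu_y$-measure of such an interval is $O(\Lambda'_{n_1}(E',\delta\Delta))$. Here $\Lambda'$ is the mirror image of $\Lambda$, and $n_1=\lfloor\varrho_1N\rfloor$ with $0<\varrho_1<1/2$.

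The function $\Lambda'_{n_1}$ is independent of $\Sigma'$. Conditioning on the left half and using Proposition 2.5, we find
$$
\mathbb E\mu_y(I\setminus\Omega)\lesssim kN\,k^{2\nu+2}\big(e^{-c\varrho_1s}+e^{(C\varrho_1-2\varrho)s}\big).
$$
Choose $\varrho_1\le\varrho/C$. Since $kN\,k^{2\nu+2}=s\,k^{2\nu+1}$, the proof is complete. ∎

**Theorem 3.4.** *Assume (H).*

a) *There is $C$ such that $\mathbb EJ_N\le C(T_L-T_R)N^{-\nu-1/2}$ for all large $N$.*

b) *For every $\delta\in(0,1)$ there is $c>0$ such that, for all large $N$,*
$$
\mathbb P\big(J_N\ge c\,(T_L-T_R)N^{-\nu-1/2}\big)\ge1-\delta .
$$

*In particular (1.3) holds.*

*Proof.* For a) we use Lemma 3.1. By Lemma 3.2 b), the eigenvalues below $N^{-\nu}$ contribute $O(N^{-\nu-1/2})$. By Theorem 3.3, the others contribute in the mean at most
$$
CN^{-\nu-1/2}\sum_{j\ge0}2^{j(1+1/(2\nu))}\exp(-c\,2^{j/\nu})\lesssim N^{-\nu-1/2}.
$$

For b), put $k=N^{-1/2}$ and $\Delta=k^{2\nu+1}$. By Lemma 3.2 a) we can choose $C_1$ so that $I=[k^{2\nu},C_1k^{2\nu}]$ always contains at least $\sqrt N$ eigenvalues. We use $Z$ from Proposition 2.6.

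By its definition, $1/Z(E)$ is Lipschitz in $E$ with constant $O(1/\Delta)$. Moreover, for a small constant $c_0$, every $u$ in the spectral subspace of $[E-c_0\Delta/Z(E),\,E+c_0\Delta/Z(E)]$ satisfies
$$
\|u\|\le2Z(E)k^{-\nu-1}\min(|u|_L,|u|_R). \tag{3.6}
$$
In particular this subspace has dimension at most $D$.

*Most eigenvalues are good.* Fix a large number $Z_0$, and call $E_i\in I$ good if $Z(E_i)\le Z_0$. Around any other $E_i\in I$, take the interval of radius $c_1\Delta/Z(E_i)$ with $c_1$ small. On it $Z(E_i)/2\le Z\le2Z(E_i)$. By the dimension bound, no point lies in more than $D$ of these intervals. Hence the number of eigenvalues in $I$ that are not good is at most
$$
\frac C\Delta\int_{k^{2\nu}/2}^{2C_1k^{2\nu}}Z(E)\,\mathbf 1_{\{Z(E)>Z_0/2\}}\,dE .
$$
By Proposition 2.6, this has mean $O(\sqrt N/Z_0)$. Choose $Z_0$ so that, with probability at least $1-\delta$, there are at least $\sqrt N/2$ good eigenvalues. We work on this event, and constants may now depend on $Z_0$.

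*Each good eigenvalue produces a resonance.* Let $E_i$ be good, and let $U$ be the spectral subspace of $[E_i-c_0\Delta/Z_0,\,E_i+c_0\Delta/Z_0]$. Consider frequencies with $|\omega-\omega_i|\le c_2k^{2\nu+2}$. For them $|\omega^2-E_i|\lesssim k^{3\nu+2}\ll\Delta$.

By Lemma 3.2 b) and (3.4), the eigenvalues not belonging to $U$ contribute $O(1)$ to the boundary entries of $(A_N-\omega^2M)^{-1}$. They therefore contribute $O(k^\nu)$ to $K$.

By (3.6), the restriction maps from $U$ to $L$ and to $R$ have all singular values at least $ck^{\nu+1}$. The resolvent on $U$ has norm at least $|E_i-\omega^2|^{-1}$. Therefore
$$
\|K_{RL}(\omega)\|\ge\frac{c\,k^{2\nu+2}}{|\omega-\omega_i|}-O(k^\nu)\ge1
$$
if $c_2$ is small. No frequency lies in more than $D$ of these intervals. Thus $\|K_{RL}\|\ge1$ on a set $\mathcal A\subset\{0<\omega^2\le\frac32C_1k^{2\nu}\}$ of measure at least $c_3k^{2\nu+1}$.

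*Removing the frequencies where $K$ is large.* On $\mathcal A$, the eigenvalues above $2C_1k^{2\nu}$ contribute $O(k^\nu)$ to $K$, by (3.4). Apply (3.3) and Lemma 3.2 b) to the remaining terms of (3.2). This shows that the part of $\mathcal A$ where $\|K\|>C_2$ has measure $O(k^{2\nu+1}/C_2)$. For a large constant $C_2$, this is at most half the measure of $\mathcal A$. On the rest of $\mathcal A$, Lemma 3.1 gives $\mathcal T\gtrsim1$. By (3.1), $J_N\gtrsim k^{2\nu+1}=N^{-\nu-1/2}$. ∎

**Example 3.5.** Let $W=1$, $\kappa_1>0$, $\kappa_m>0$ and $\kappa_s\ge0$. These are the interactions of [9]. Here $\nu=1$, so $\mathbb EJ_N\asymp N^{-3/2}$ for every non-degenerate mass distribution with compact support in $(0,\infty)$.

**Example 3.6.** Let $m=1$ and let $\mathcal V$ be a box in $\mathbb Z^{d-1}$. This is a bar of the cubic lattice with free lateral faces. Again $\mathbb EJ_N\asymp N^{-3/2}$, in particular for a mixture of two isotopes.

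**Example 3.7.** For $\kappa_1=4$ and $\kappa_2=-1$ one has $a(\theta)=(2-2\cos\theta)^2$. This is the discrete beam, a non-acoustic chain of the type considered in [11]. For sufficiently weak fixed disorder, $\mathbb EJ_N\asymp N^{-5/2}$. The symbols $(2-2\cos\theta)^\nu$ realize all the exponents in (1.3).

## Appendix A. Proof of Proposition 2.1

We follow the classical proof of the Fejér–Riesz lemma and keep track of the zeros. Put $z=e^{i\theta}$ and $t=2-z-z^{-1}\in[0,4]$. Then $a(\theta)=P(t)=t^\nu P_0(t)$, where $P$ has degree $m$ and $P_0>0$ on $[0,4]$.

For $t_l\notin[0,4]$, let $z_l$ be the solution of $2-z_l-z_l^{-1}=t_l$ with $|z_l|>1$. Then
$$
t-t_l=z_l\,(1-z/z_l)(1-z^{-1}/z_l).
$$
So a real polynomial in $t$ that is positive on $[0,4]$ equals $|C\prod_l(1-z/z_l)|^2$ on the unit circle. The product has real coefficients, and $C^2$ is the leading coefficient times $\prod_lz_l$.

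Applied to $P_0$, this proves a). Applied to $P+\lambda-E$, it gives $b_\lambda$, whose zeros stay bounded and at a fixed distance from the closed unit disc.

For small $E$, the polynomial $P-E$ has $\nu$ simple roots
$$
t_l=(E/P_0(0))^{1/\nu}e^{2\pi il/\nu}(1+o(1)),\qquad l=0,\dots,\nu-1.
$$
The root $t_0$ is real and equals $2-2\cos\vartheta$. The other $m-\nu$ roots converge to those of $P_0$. The quotient $(P-E)/(t-t_0)$ is positive on $[0,4]$, and its factorization defines $b$.

For $1\le l<\nu$ we have $z_l=\exp(\pm i\sqrt{t_l}\,(1+o(1)))$, and the argument of $\sqrt{t_l}$ stays away from $0$ and $\pi$. Hence $|z_l|-1\asymp k$ and $|z_l-e^{i\vartheta}|\asymp k$. The remaining zeros of $b$ stay bounded and at a fixed distance from the disc. This gives $|b(0)|\asymp1$ and $|b(e^{i\vartheta})|\asymp k^{\nu-1}$. Finally, for small $\eta_0$,
$$
\sum_s|\beta_s|e^{2\eta s}\le|b(0)|^{-1}\prod_l\big(1-e^{2\eta}/|z_l|\big)^{-1}\lesssim k^{1-\nu}.
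$$
The same argument applies to $b_\lambda$. ∎

## Appendix B. Frequencies bounded away from zero

We prove Proposition 2.5 for $E\in[E_0,E_1]$, where $k\asymp\Delta\asymp1$. Given $u$, the homogeneous solution with the same values on $L$ differs from $u$ by at most $C^n\|f_0\|$. Also $\Lambda_n\le1$. So it is enough to prove $\mathbb E\Lambda_n(E,0)\lesssim e^{-cn}$.

Group the layers into blocks of $m$. The equation $(A-EM)u=0$ becomes
$$
F^\intercal u_{j-1}+(A^0-EM_j)u_j+Fu_{j+1}=0,
$$
where $F$ is a triangular $D\times D$ matrix with diagonal entries $-\kappa_m$. The vectors $(u_j,F^\intercal u_{j-1})$ are propagated by the independent symplectic matrices
$$
Y(M_j)=\begin{pmatrix}F^{-1}(EM_j-A^0)&-F^{-1}\\F^\intercal&0\end{pmatrix}.
$$

**Lemma B.1.** *For $E>0$, the matrices in the support of $Y(M_1)$ generate a Zariski dense subgroup of $\mathrm{Sp}(2D,\mathbb R)$.*

*Proof.* The argument adapts the one for strips in [8]. Fix a constant configuration $M^0$ in the support. Identify $\mathbb R^{2D}$ with the space $\mathcal S$ of solutions of $(A-EM^0)u=0$ on $\mathbb Z\times\mathcal V$. Let $e_x$ be the linear form $u\mapsto u(x)$. View the Lie algebra $\mathfrak g$ of the Zariski closure as a space of quadratic forms under the Poisson bracket.

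If $M$ differs from $M^0$ at one site $x$, then $Y(M^0)^{-1}Y(M)$ is a non-trivial shear generated by $e_x^2$. Its powers are Zariski dense in the one-parameter group, so $e_x^2\in\mathfrak g$. Conjugation by powers of $Y(M^0)$ gives this for all sites.

Join $x$ and $y$ when $\{e_x,e_y\}\ne0$. Since $F$ is triangular with non-zero diagonal, $(n,\alpha)$ is joined to $(n+m,\alpha)$. Let $\Omega$ be a connected component of this graph. The Hamiltonian vectors of the $e_y$ span $\mathcal S$, and each is supported either in $\Omega$ or in its complement. Hence $\mathbf 1_\Omega u\in\mathcal S$ for all $u\in\mathcal S$.

Take $x=(n,\alpha)\notin\Omega$, and take $y\in\Omega$ in one of the layers $n-m,\dots,n+m-1$. The solution equal to $\delta_y$ on these $2m$ layers coincides with its product with $\mathbf 1_\Omega$. So it vanishes at $(n+m,\alpha)$, and the equation at $x$ gives $A(x,y)=0$. Thus $A$ does not couple $\Omega$ to its complement. But $\mathcal V$ is connected, and the $s$ with $\kappa_s\ne0$ have greatest common divisor one because $a>0$ on $(0,2\pi)$. So $\Omega$ contains all sites.

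Finally, suppose that $\mathfrak g$ contains all products of forms in a subspace $U$, and that $\{e_x,U\}\ne0$. The identity
$$
\{e_x^2,vv'\}=2e_x\big(\{e_x,v\}v'+\{e_x,v'\}v\big)
$$
shows that $\mathfrak g$ contains all products of forms in $U+\mathbb Re_x$. By connectedness, $\mathfrak g$ contains all quadratic forms. ∎

We use two known facts about a compactly supported, Zariski dense distribution on $\mathrm{Sp}(2D,\mathbb R)$. Write $Y^{(j)}$ for the product of $j$ independent matrices and $\lambda_1\ge\lambda_2\ge\cdots$ for the Lyapunov exponents.

1. The exponent $\lambda_D$ is positive ([8]; [2, Theorem 10.9]).
2. One has $j^{-1}\mathbb E\log\|\wedge^DY^{(j)}v\|\to\lambda_1+\dots+\lambda_D$, uniformly over unit $D$-vectors $v$ representing Lagrangian planes. This is [2, Theorem 4.28] for the irreducible representation spanned by these vectors.

Since $j^{-1}\mathbb E\log\|\wedge^{D-1}Y^{(j)}\|\to\lambda_1+\dots+\lambda_{D-1}$, for each $E$ there is $j_0$ with
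$$
\inf_v\mathbb E\log\|\wedge^DY^{(j_0)}v\|-\mathbb E\log\|\wedge^{D-1}Y^{(j_0)}\|\ge2 .
$$
By continuity, the left side is at least $1$ in a neighbourhood of $E$. Apply Azuma's inequality to successive groups of $j_0$ matrices, using submultiplicativity for $\wedge^{D-1}$. Covering $[E_0,E_1]$ by finitely many such neighbourhoods, we obtain
$$
\mathbb P\left(\frac{\|\wedge^DY^{(j)}v\|}{\|\wedge^{D-1}Y^{(j)}\|}\le e^{cj}\right)\lesssim e^{-cj}
$$
uniformly in $E$ and $v$.

Take for $v$ the Lagrangian plane $\{(u_1,0)\}$ of clamped initial data, and let $j=\lfloor n/m\rfloor-1$. The quotient above is a lower bound for the smallest singular value of $Y^{(j)}$ on this plane. Hence $\Lambda_n(E,0)\lesssim e^{-2cj}$ outside an event of probability $O(e^{-cj})$. Since $\Lambda_n\le1$, the required estimate follows. ∎
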